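\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
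\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Maximal variation of curve sections]{Maximal variation of curve sections\\ on varieties of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\pp^N$ be a smooth linearly normal variety of dimension $n\geq 2$ whose Picard group is generated by the hyperplane class. We prove that the linear sections of $X$ of every positive dimension, curves included, have maximal variation in moduli if $K_X$ is ample and $N\geq 2n-1$, or if $K_X$ is trivial and $N\geq 3n+1$. When $n\geq 3$, we deduce that $X$ is determined among such varieties by its surface sections, and that the moduli map for surface sections has degree $|\Aut(X)|$ onto its image. This answers, for these varieties, a question of Bricalli and Pirola on linear sections of higher codimension. We also treat non-primitive polarizations on varieties of general type. The proofs rest on the nefness of low rank quotients of the syzygy bundle of the generic curve section.
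\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

The linear sections of a projective variety form a family over a Grassmannian, and it is a classical problem to count the moduli of this family. Harris--Mazur--Pandharipande \cite{HMP} raised the problem for arbitrary smooth hypersurfaces. Starr \cite{Sta} showed that their sections of small dimension dominate the moduli space, and Patel--Riedl--Tseng \cite{PRT} proved maximal variation when the degree is large compared with the dimension. For other varieties, most of the work concerns divisors. Dutta--Huybrechts \cite{DH} studied curves on K3 surfaces, Beauville \cite{Bea} discussed several classes of linear systems, and Bricalli--Pirola \cite{BP} used Lefschetz pencils to treat hyperplane sections of varieties of positive geometric genus.

\smallskip

Bricalli and Pirola ask what happens in higher codimension, and they also ask for the degrees of moduli maps. We combine the two problems as follows.

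\begin{question}[{cf.\ \cite[\S 5, (2) and (4)]{BP}}]\label{question}
Let $X\subset\pp^N$ be a smooth projective variety. Do its linear sections of codimension at least two have maximal variation? If so, what is the degree of the moduli map onto its image?
\end{question}

The kernel of the Kodaira--Spencer map at a section $Y$ is controlled by $H^0(Y,\cT_X|_Y)$, and the vanishing of this group for curves implies its vanishing in all higher dimensions. Question \ref{question} is thus a restriction problem for the tangent bundle. The restriction theorems of Mehta--Ramanathan \cite{MR} and Flenner \cite{Fle} use hypersurfaces of large degree, and Maruyama's theorem \cite{Mar} for hyperplanes needs the rank of the bundle to be smaller than the dimension. None of them applies to $\cT_X$ and a linear curve section. We show that, in Picard number one, a large \emph{codimension} can take the place of these assumptions.

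\smallskip

Let $L$ be a very ample line bundle on a smooth projective variety $X$ of dimension $n$ and Picard number one. Linear sections are always taken in the embedding $X\subset\pp^N$ given by $|L|$. Our bounds involve the \emph{gap}
$$\gamma(L):=h^0(L)-\max\left\{h^0(D)\mid D\in\Pic(X),\ D\cdot L^{n-1}<L^n\right\}.$$
If the numerical class of $L$ is primitive, then $\gamma(L)=N$.

\smallskip

We begin with varieties of general type.

\begin{theorem}\label{main1}
Let $X$ be a smooth projective variety of dimension $n\geq 2$ and Picard number one with $K_X$ ample. Let $L$ be a very ample line bundle with $\gamma(L)\geq 2n-1$. Then $H^0(C,\cT_X|_C)=0$ for a general curve section $C$. In particular, the linear sections of dimension $m$ have maximal variation for all $1\leq m\leq n-1$.
\end{theorem}

No generality assumption is made on $X$. The condition on the gap is easy to check in the following cases.

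\begin{corollary}\label{cor1}
Let $X$ be a smooth projective variety of dimension $n\geq 2$ and Picard number one with $K_X$ ample, and let $L$ be very ample. The conclusions of Theorem \ref{main1} hold if either
\begin{enumerate}
\item the numerical class of $L$ is primitive and $N\geq 2n-1$, or
\item $\Pic(X)=\zz A$ with $A$ globally generated, and $L=kA$ with $k\geq 2$.
\end{enumerate}
\end{corollary}

Consequently, when $\Pic(X)$ is generated by a very ample class, the only complete embeddings left out are those in the Barth--Larsen range $N\leq 2n-2$ (see \cite{Lar}).

\begin{example}
Corollary \ref{cor1}(1) applies to every smooth nondegenerate complete intersection of general type of dimension $n\geq 3$ and codimension at least $n-1$.
\end{example}

When $K_X$ is trivial, the tangent bundle has slope zero, and slope inequalities alone cannot exclude sections. A second argument gives the following.

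\begin{theorem}\label{main2}
Let $X$ be a smooth projective variety of dimension $n\geq 2$ with $K_X$ trivial and $\Pic(X)=\zz L$, where $L$ is very ample. If $N\geq 3n+1$, then $H^0(C,\cT_X|_C)=0$ for a general curve section $C$. In particular, the linear sections of dimension $m$ have maximal variation for all $1\leq m\leq n-1$.
\end{theorem}

\begin{example}
For $k\geq 7$, a smooth linear section of $\Gr(2,k)$ of codimension $k$ has trivial canonical bundle, with $n=k-4$ and $N=\binom{k}{2}-k-1$. Theorem \ref{main2} applies to all of these varieties.
\end{example}

We next address the second half of Question \ref{question}. Rigidity of curve sections implies that isomorphisms between surface sections extend.

\begin{theorem}\label{main3}
Let $X,X'\subset\pp^N$ be varieties of the same dimension $n\geq 3$, each satisfying the hypotheses of Theorem \ref{main1} or of Theorem \ref{main2}. Let $Y$ be a general surface section of $X$. Then every projective equivalence from $Y$ onto a smooth surface section of $X'$ is the restriction of a projective equivalence $X\to X'$.
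\end{theorem}

Here the meaning of ``general'' depends on the pair $(X,X')$. With a torsion free Picard group, we can pass to abstract isomorphisms.

\begin{corollary}\label{cor2}
Let $X$ satisfy the hypotheses of Theorem \ref{main1} or of Theorem \ref{main2}. Assume that $n\geq 3$ and $\Pic(X)\cong\zz$. Then the rational map sending a surface section of $X$ to its isomorphism class has degree $|\Aut(X)|$ onto its image.
\end{corollary}

\begin{remark}
Some hypothesis is necessary in Question \ref{question}, even if $\Aut(X)$ is finite. The curve sections of a smooth intersection of three quadrics in $\pp^{n+3}$ have genus $5$ and depend on $5(n-1)$ parameters, so they cannot vary maximally when $n\geq 4$. We do not answer the question in full: our theorems leave aside Fano varieties, higher Picard number, and embeddings below the stated bounds. We do not claim that these bounds are optimal.
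\end{remark}

The main tool is a restriction theorem, Theorem \ref{restriction}. The vertical tangent bundle of the universal curve section is a sum of copies of a syzygy bundle $M$, as in the variational method of Ein and Voisin \cite{Ein,Voi}. Although $M$ has negative degree, we show that those of its low rank quotients which are defined over the function field of the Grassmannian are nef. We then differentiate a line subbundle repeatedly, in the manner of the Grauert--M\"ulich theorem. By symmetry, all higher derivatives factor through the same low rank quotient as the first one, so no degree is lost. Varieties are defined over $\cc$ unless another field is indicated.

\smallskip

\noindent{\bf Organization.} Section \ref{prelim} collects facts about linear sections and slopes. In Section \ref{positivity} we study quotients of the syzygy bundle, and in Section \ref{transition} we derive two restriction theorems. Section \ref{proofs} contains the proofs of the results stated above.

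\section{Preliminaries on linear sections and slopes}\label{prelim}

From now on, $X$ is a smooth projective variety of dimension $n\geq 2$, the line bundle $L$ is very ample, and $V=H^0(X,L)$ has dimension $N+1$. For $x\in X$, we write $V_x\subset V$ for the hyperplane of sections vanishing at $x$.

\subsection{Linear sections}
For $1\leq m\leq n-1$, let $G_m=\Gr(n-m,V)$, and let $Y_I\subset X$ be the zero scheme of $I\in G_m$. The universal section
$$\cU_m=\{(x,I)\in X\times G_m\mid I\subset V_x\}$$
has projections $p\colon\cU_m\to X$ and $q\colon\cU_m\to G_m$. The map $p$ is a Grassmann bundle. The differential of $q$ identifies the relative tangent space of $p$ at $(x,I)$ with the subspace
\begin{equation}\label{vertical}
\Hom(I,V_x/I)\subset\Hom(I,V/I)=T_IG_m.
\end{equation}

\begin{lemma}\label{koszul}
Let $Y=Y_I$ have dimension $m$.
\begin{enumerate}
\item The map $V/I\to H^0(Y,L)$ is injective. It is bijective if $H^1(\cO_X)=0$.
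\item If $L-D$ is ample, then $H^0(X,D)\to H^0(Y,D)$ is bijective.
\item Let $Y(k)$ be defined by the $k$-th powers of a basis of $I$. For every vector bundle $E$ on $X$, the map $H^0(X,E)\to H^0(Y(k),E)$ is bijective for $k\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Koszul resolution, the groups $H^j(\mathcal{I}_Y\otimes D)$ for $j=0,1$ are built from subquotients of $\Lambda^iI\otimes H^{i+j-1}(D-iL)$ with $1\leq i\leq n-m$. The cohomological degrees involved are at most $n-1$. If $L-D$ is ample, all these groups are zero by Kodaira vanishing, which gives (2). If $D=L$, only the terms with $i=1$ remain, which gives (1). For (3), use the Koszul resolution of $Y(k)$ with Serre duality and Serre vanishing.
\end{proof}

\begin{definition}
The linear sections of dimension $m$ have \emph{maximal variation} if the Kodaira--Spencer map $T_IG_m\to H^1(Y_I,\cT_{Y_I})$ is injective for general $I\in G_m$.
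\end{definition}

If $K_X$ is nef, the smooth sections are canonically polarized, and this condition says that the rational map from $G_m$ to their moduli space is generically finite onto its image.

\begin{lemma}\label{ks}
Assume that $H^0(C,\cT_X|_C)=0$ for a general curve section $C$. Then $H^0(X,\cT_X)=0$. Moreover, for every $1\leq m\leq n-1$, a general section $Y$ of dimension $m$ satisfies $H^0(Y,\cT_X|_Y)=0$, and these sections have maximal variation.
\end{lemma}

\begin{proof}
A general curve section of a general $Y$ is a general curve section of $X$. Such curves cover dense subsets of $Y$ and of $X$, which gives both vanishings. The Kodaira--Spencer map factors as
$$\Hom(I,V/I)\to H^0(Y,N_{Y/X})\to H^1(Y,\cT_Y).$$
The first arrow is injective by Lemma \ref{koszul}(1), and the second because $H^0(Y,\cT_X|_Y)=0$.
\end{proof}

We will twice need to descend an analytic object from $\cU_m$ to $X$. For a vector bundle $E$ on $X$, the pullback $p^*E$ has a canonical flat connection $\nabla$ along the fibers of $p$, which kills the sections pulled back from $X$.

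\begin{lemma}\label{germ}
Let $Y=Y_I$ be smooth of dimension $m$, and let $B\subset G_m$ be an analytic neighborhood of $I$. Let $\Phi$ be a holomorphic map on $q^{-1}(B)$ whose differential kills $\cT_{\cU_m/X}$, or a holomorphic section of $p^*E$ over $q^{-1}(B)$ with $\nabla\Phi=0$. Then, near $q^{-1}(I)$, it is the pullback of a map or section defined on a neighborhood of $Y$ in $X$.
\end{lemma}

\begin{proof}
Since $p$ is a submersion, the germ of $\Phi$ at $(y,I)$ is the pullback of a unique germ at $y$. As $p$ maps $q^{-1}(I)$ isomorphically onto $Y$, these germs form a section over $Y$ of the sheaf of holomorphic maps, or of sections of $E$, on $X$. A section of a sheaf over a compact subset of a manifold extends to a neighborhood.
\end{proof}

\subsection{The generic curve section}

\begin{notation}\label{generic}
Let $\kk=\cc(G_1)$, and let $C_\eta$ be the generic fiber of $q\colon\cU_1\to G_1$. It is a smooth, projective and geometrically connected curve over $\kk$. For a sheaf $E$ on $X$, we denote its pullback to $C_\eta$ by $E_\eta$. Let $I\subset V\otimes\kk$ be the tautological subspace, and put
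$$W=(V\otimes\kk)/I,\qquad w=\dim_\kk W=N-n+2.$$
The \emph{syzygy bundle} of $C_\eta$ is
$$M=\ker\left(W\otimes\cO_{C_\eta}\to L_\eta\right).$$
By \eqref{vertical}, the restriction of $\cT_{\cU_1/X}$ to $C_\eta$ is
\begin{equation}\label{V}
\cV=\Hom(I,M)\cong M^{\oplus(n-1)}.
\end{equation}
\end{notation}

Lemma \ref{koszul} applies to $C_\eta\subset X_\kk$ by flat base change. All sheaves and maps on $C_\eta$ will be defined over $\kk$. This matters because of the following well-known Franchetta property.

\begin{lemma}\label{franchetta}
The pullback $\Pic(X)\to\Pic(C_\eta)$ is surjective.
\end{lemma}

\begin{proof}
Since $\cU_1$ is smooth, every line bundle on $C_\eta$ extends to $\cU_1$. The group $\Pic(\cU_1)$ is generated by $p^*\Pic(X)$ and the determinant of the tautological subbundle. The latter comes from $G_1$, so it is trivial on $C_\eta$.
\end{proof}

\subsection{Slopes and nefness}
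The slope of a torsion free sheaf $E$ on $X$ is $c_1(E)\cdot L^{n-1}/\operatorname{rank}E$, and $\mu_{\max}(E)$ is the largest slope of a nonzero subsheaf. The points of $C_\eta$ map to points of codimension at most one in $X$. Hence a saturated subsheaf $E'$ of a vector bundle $E$ gives a subbundle $E'_\eta\subset E_\eta$, of degree $c_1(E')\cdot L^{n-1}$.

A vector bundle on $C_\eta$ is called nef if it is nef over $\bar\kk$. The Harder--Narasimhan filtration is defined over $\kk$, so a bundle which is not nef has a semistable quotient of negative degree defined over $\kk$. Tensor products and extensions of nef bundles are nef, and so is a bundle on a curve which receives a generically surjective map from a nef bundle \cite[Chapter 6]{PAG}. We also use that a globally generated bundle on a curve has nonnegative degree, and is trivial if its degree is zero.

The only property of the tangent bundle that we need comes from the existence of K\"ahler--Einstein metrics.

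\begin{theorem}[\cite{Aub,Yau,Kob}]\label{KE}
If $K_X$ is ample, then $\cT_X$ is slope semistable with respect to $K_X$. If $K_X$ is trivial, then $\cT_X$ is slope semistable with respect to every polarization.
\end{theorem}

\section{Positivity of quotients of syzygy bundles}\label{positivity}

We keep Notation \ref{generic}. The following construction is a higher rank form of the scroll used by Coskun--Riedl \cite{CR}.

\begin{construction}\label{scroll}
Let $M\to Q$ be a surjection onto a vector bundle of rank $\rho$, with kernel $R$. The bundle $F=(W\otimes\cO_{C_\eta})/R$ is globally generated and fits in an exact sequence
\begin{equation}\label{F}
0\to Q\to F\to L_\eta\to 0.
\end{equation}
The composite $W\to H^0(F)\to H^0(L_\eta)$ is injective, so $h^0(F)\geq w$.
\end{construction}

\subsection{Quotients of negative degree}

\begin{proposition}\label{nef}
Assume that $X$ has Picard number one and that $\gamma(L)\geq n+r$. Then every locally free quotient of $M^{\oplus a}$ of rank at most $r$ is nef, for every $a\geq1$.
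\end{proposition}

\begin{proof}
Otherwise $M^{\oplus a}$ has a semistable quotient of negative degree and rank at most $r$. Some copy of $M$ maps nontrivially to it. The image $Q$ of this copy has negative degree and rank $\rho\leq r$.

Let $F$ be as in Construction \ref{scroll}. It is globally generated of rank $\rho+1$ and $\kk$ is infinite, so $\rho$ general sections give an exact sequence
$$0\to\cO_{C_\eta}^{\oplus\rho}\to F\to\det F\to0.$$
Therefore $h^0(\det F)\geq w-\rho\geq h^0(X,L)-n-r+1$.

By Lemma \ref{franchetta}, we have $\det F=D_\eta$ for some $D\in\Pic(X)$, and \eqref{F} gives
$$D\cdot L^{n-1}=L^n+\deg Q<L^n.$$
As the Picard number is one, $L-D$ is ample. Lemma \ref{koszul}(2) now gives $h^0(X,D)=h^0(\det F)$. Hence $\gamma(L)\leq n+r-1$, a contradiction.
\end{proof}

\begin{remark}
Proposition \ref{nef} fails over $\bar\kk$, where projection from a point $x$ gives a surjection $M\to\cO(-x)$.
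\end{remark}

\subsection{Quotients of degree zero}
This subsection is needed only for Theorem \ref{main2}. We use an observation of Paranjape--Ramanan \cite{PR}.

\begin{lemma}\label{PR}
Let $F$ be a vector bundle of rank $j$ on a complex projective variety, with $h^0(F)\geq j$. If any $j$ linearly independent sections generate $F$ generically, then
$$h^0(\det F)\geq j\left(h^0(F)-j\right)+1.$$
\end{lemma}

\begin{proof}
The kernel of $\Lambda^jH^0(F)\to H^0(\det F)$ contains no nonzero decomposable vector. Linear projection from it is therefore a finite morphism from $\Gr(j,H^0(F))$ to $|\det F|$.
\end{proof}

The next lemma adapts Lazarsfeld's construction on K3 surfaces \cite{Laz}.

\begin{lemma}\label{BN}
Let $S$ be a smooth complex projective surface with $\Pic(S)=\zz L$, let $C\in|L|$ be a smooth curve, and set $w=h^0(C,L)$.
\begin{enumerate}
\item If $A$ is a globally generated line bundle on $C$, then $h^0(A)\,h^0(L|_C-A)\leq w$.
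\item If $F$ is a globally generated bundle of rank two on $C$ with $\det F=L|_C$ and $H^0(F^*)=0$, then $h^0(F)\leq 2+w/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Pic(S)$ is discrete, we have $H^1(\cO_S)=0$ and $h^0(S,L)=w+1$.

(1) Let $j=h^0(A)$, and let $E$ be the dual of the kernel of $H^0(A)\otimes\cO_S\to A$. Then $E$ is a vector bundle of rank $j$ with $\det E=L$ and $H^0(E^*)=0$. The sequence
$$0\to H^0(A)^*\otimes\cO_S\to E\to L|_C-A\to0$$
shows that $E$ is generically generated by its sections, and that $h^0(E)=j+h^0(L|_C-A)$. It is enough to check the hypothesis of Lemma \ref{PR} for $E$.

Suppose that $j$ independent sections lie in a saturated subsheaf $P$ of rank less than $j$, which they generate generically. Both $P$ and $E/P$ are generically generated by sections, so their determinants are nonnegative multiples of $L$ with sum $L$. One of them is thus trivial. A generically generated reflexive sheaf with trivial determinant is a trivial bundle. If this applies to $P$, it contradicts $h^0(P)\geq j$. If it applies to $(E/P)^{**}$, it contradicts $H^0(E^*)=0$.

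(2) If any two independent sections generate $F$ generically, the bound follows from Lemma \ref{PR}. Otherwise there is an exact sequence $0\to A'\to F\to A\to0$ with $A,A'$ line bundles and $a':=h^0(A')\geq2$. The bundle $A$ is globally generated and nontrivial, so $a:=h^0(A)\geq2$. From $(a-2)(a'-2)\geq0$ and (1), we get
$$h^0(F)\leq a+a'\leq 2+aa'/2\leq 2+w/2.\qedhere$$
\end{proof}

\begin{proposition}\label{zero}
Assume that $K_X$ is trivial, that $\Pic(X)=\zz L$, and that $N\geq n+2r+1$. Let $\mathcal{E}$ be a semistable bundle on $C_\eta$ of degree zero and rank at most $r$. Then every map $\psi\colon M\to\mathcal{E}$ extends uniquely to a map $W\otimes\cO_{C_\eta}\to\mathcal{E}$.
\end{proposition}

\begin{proof}
Uniqueness holds because $\Hom(L_\eta,\mathcal{E})=0$. Note that $w\geq 2r+3$.

We first observe that every dense open subset of $G_1$ contains a curve lying on a smooth surface section $S$ with $\Pic(S)=\zz L$. If $n=2$, take $S=X$. If $n\geq3$, a general threefold section $T$ (with $T=X$ for $n=3$) has $\Pic(T)=\zz L$ by the Lefschetz theorem. Moreover $K_T+L=(n-2)L$ is globally generated. Under this condition, the Noether--Lefschetz theorem \cite[Theorem 1]{RS} states that $\Pic(T)\to\Pic(S)$ is an isomorphism for very general $S\in|L|_T|$. A general curve section of such an $S$ has the required property.

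Assume $\psi\neq0$, and let $Q$ be its image, of rank $\rho\leq r$. We have $\deg Q\leq0$ by semistability, and $\deg Q\geq0$ by Proposition \ref{nef}, since $\gamma(L)=N$. By Lemma \ref{franchetta}, the bundle $F$ of Construction \ref{scroll} has determinant $L_\eta$. A nonzero map from a globally generated bundle to $\cO_{C_\eta}$ is a split surjection, so we may write
$$F=\cO_{C_\eta}^{\oplus a}\oplus F',\qquad H^0(F'^*)=0.$$
Let $s=\rho+1-a\geq 1$ be the rank of $F'$.

Suppose that $s\geq2$. The quotient $F''$ of $F'$ by $s-2$ general sections is a globally generated bundle of rank two satisfying
$$\det F''=L_\eta,\qquad H^0(F''^*)=0,\qquad h^0(F'')\geq w-a-(s-2)=w-\rho+1.$$
Spread $F''$ out over a dense open subset of $G_1$ on which these properties hold fiberwise. Restrict it to a smooth curve $C\subset S$ as above, and note that $h^0(C,L)=w$ by Lemma \ref{koszul}(1). Lemma \ref{BN}(2) gives $w-\rho+1\leq2+w/2$, that is, $w\leq2\rho+2$. This is a contradiction.

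Hence $F\cong\cO_{C_\eta}^{\oplus\rho}\oplus L_\eta$. The map $F\to L_\eta$ in \eqref{F} is nonzero on the last summand, since otherwise the injection $W\to H^0(L_\eta)$ would factor through $\kk^\rho$. Thus \eqref{F} splits. Composing $W\otimes\cO_{C_\eta}\to F$ with a retraction $F\to Q$ gives an extension of $\psi$.
\end{proof}

\section{From syzygy bundles to restriction theorems}\label{transition}

Let $E$ be a vector bundle on $X$. The local rings of $C_\eta$ are local rings of $\cU_1$. Hence, through the flat connection $\nabla$, local sections of $\cV$ act on local sections of $E_\eta$. We write $\xi v$ for $\nabla_\xi v$.

\subsection{Line subbundles on the generic curve section}

\begin{theorem}\label{restriction}
Assume that $X$ has Picard number one. Let $E$ be a vector bundle on $X$ of rank $e\leq\gamma(L)-n+1$, and let $P\subset E_\eta$ be a line subbundle. Then there is a saturated subsheaf $E'\subset E$ such that $P\subset E'_\eta$ and $E'_\eta\otimes P^{-1}$ is nef. In particular, $\deg P\leq\mu_{\max}(E)$.
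\end{theorem}

\begin{proof}
For $j\geq0$, let $E_j\subset E_\eta$ be the saturation of the subsheaf generated by the elements
$$\xi_1\cdots\xi_i\,v,\qquad 0\leq i\leq j,$$
where $\xi_1,\dots,\xi_i$ are local sections of $\cV$ and $v$ is a local section of $P$. Then $E_0=P$ and $\xi E_j\subset E_{j+1}$. For $j\geq1$, the Leibniz rule shows that
$$\beta_j\colon\cV^{\otimes j}\otimes P\to E_j/E_{j-1},\qquad \xi_1\otimes\cdots\otimes\xi_j\otimes v\mapsto\xi_1\cdots\xi_j\,v$$
is a well-defined $\cO_{C_\eta}$-linear map. It is generically surjective by construction. It is symmetric in the $\xi_i$, because $\cV$ is closed under brackets and $\nabla$ is flat.

View $\beta_1$ as a map $\cV\to(E_\eta/P)\otimes P^{-1}$, with kernel $\cV_0$ and image $Q$. The rank of $Q$ is at most $e-1$. By \eqref{V} and Proposition \ref{nef}, the bundle $Q$ is nef. If $\xi_j$ lies in $\cV_0$, then $\xi_jv$ lies in $P$, and so $\xi_1\cdots\xi_jv$ lies in $E_{j-1}$. By symmetry, $\beta_j$ vanishes as soon as any one of its arguments lies in $\cV_0$. It therefore induces a generically surjective map
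$$Q^{\otimes j}\to(E_j/E_{j-1})\otimes P^{-1}.$$
It follows that the target is nef. Taking successive extensions, $E_j\otimes P^{-1}$ is nef for every $j$.

The chain $E_0\subset E_1\subset\cdots$ stabilizes at a subbundle $E_\infty$ preserved by $\nabla$. We show that it comes from $X$. Choose a basis of $E$ over $\cc(X)$. In these coordinates, the generic stalk of $E_\infty$ is a subspace of $\cc(\cU_1)^e$ preserved by every $\cc(X)$-derivation of $\cc(\cU_1)$. Take its basis in reduced row echelon form. The derivative of a basis vector lies in the subspace and has zero pivot coordinates, so it is zero. Since $\cc(\cU_1)$ is purely transcendental over $\cc(X)$, all entries of this basis lie in $\cc(X)$. The basis thus determines a saturated subsheaf $E'\subset E$ with $E'_\eta=E_\infty$.

Finally, the nefness of $E'_\eta\otimes P^{-1}$ shows that the slope of $E'$ is at least $\deg P$.
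\end{proof}

\begin{remark}
If $\Pic(X)=\zz L$, the hypothesis reads $e\leq\operatorname{codim}X+1$. For surfaces this cannot be improved. Indeed, $E=\ker(V\otimes\cO_X\to L)$ then has rank $\operatorname{codim}X+2$. It is a subsheaf of a trivial bundle and has no sections, so $\mu_{\max}(E)<0$. However, the equation of $C_\eta$ is a nowhere vanishing section of $E_\eta$.
\end{remark}

\subsection{Bundles of slope zero}

\begin{theorem}\label{restriction0}
Assume that $K_X$ is trivial and $\Pic(X)=\zz L$. Let $E$ be a vector bundle of rank $e$ on $X$ such that
\begin{enumerate}
\item[\rm(i)] $\mu_{\max}(E)\leq0$ and $H^0(X,E)=0$, and
\item[\rm(ii)] $N\geq n+2e+1$.
\end{enumerate}
Then $H^0(C_\eta,E_\eta)=0$.
\end{theorem}

\begin{proof}
Suppose that $E_\eta$ has a nonzero section. It lies in a line subbundle $P$ of nonnegative degree. Let $E'$ be given by Theorem \ref{restriction}. Then $E'_\eta$ is nef and has degree at most zero, so it is semistable of degree zero. It is also preserved by $\nabla$. Put $H=H^0(C_\eta,E'_\eta)\neq0$. The image of $H\otimes\cO_{C_\eta}\to E'_\eta$ is globally generated of degree at most zero, hence trivial, so this map is injective.

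We construct a connection on the $\kk$-vector space $H$. For $v\in H$, Proposition \ref{zero} shows that $\nabla v\colon\Hom(I,M)\to E'_\eta$ extends uniquely to $\Hom(I,W)\otimes\cO_{C_\eta}$. As $\Hom(I,W)$ is the tangent space of $G_1$ at its generic point, this extension is an element
$$\delta v\in\Omega^1_{\kk/\cc}\otimes_\kk H.$$
Uniqueness and the Leibniz rule for $\nabla$ give $\delta(fv)=df\otimes v+f\,\delta v$ for $f\in\kk$. Thus $\delta$ is a connection, and its pullback to $\cU_1$ agrees with $\nabla$ along the fibers of $p$.

We claim that $\delta$ is flat. In a basis of $H$, its curvature is a matrix of alternating forms on $\Hom(I,W)$. Since $\nabla$ is flat and $H\otimes\cO_{C_\eta}\to E'_\eta$ is injective, each entry $\theta$ vanishes on $\Lambda^2\cV$. Extend scalars to $\bar\kk$. Then $\theta$ vanishes on $\Hom(I,W_x)$ for every $x\in C_\eta(\bar\kk)$, where $W_x\subset W$ is the hyperplane of sections vanishing at $x$. Choose $w$ linearly independent points $x_1,\dots,x_w$ of the curve, and a dual basis $\ell_1,\dots,\ell_w$ of $W$. Because $w\geq3$, any two vectors $\ell_i,\ell_j$ lie in a common hyperplane $W_{x_k}$. Hence
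$$\theta(\lambda\otimes\ell_i,\lambda'\otimes\ell_j)=0\qquad\text{for all }\lambda,\lambda'\in I^*,$$
and $\theta=0$, as claimed.

Spread $H$ and $\delta$ out to a flat bundle over a dense open subset of $G_1$, whose fiber at each point injects into the sections of $E$ on the corresponding smooth curve. On a small ball $B$, take a nonzero horizontal section. It defines a holomorphic section $v$ of $p^*E$ over $q^{-1}(B)$ with $\nabla v=0$, which is nonzero on the curve $C$ over the center of $B$. By Lemma \ref{germ}, the section $v|_C$ extends to a neighborhood of $C$ in $X$, and therefore to every thickening $C(k)$. By GAGA and Lemma \ref{koszul}(3), it extends to $X$. This contradicts $H^0(X,E)=0$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Maximal variation}

\begin{proof}[Proof of Theorem \ref{main1}]
The classes of $L$ and $K_X$ are positive multiples of each other, so Theorem \ref{KE} gives
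$$\mu_{\max}(\cT_X)=-\frac{K_X\cdot L^{n-1}}{n}<0.$$
Since $n\leq\gamma(L)-n+1$, Theorem \ref{restriction} shows that every line subbundle of $(\cT_X)_\eta$ has negative degree. Hence $(\cT_X)_\eta$ has no sections. By semicontinuity, the same holds on a general curve section, and Lemma \ref{ks} gives maximal variation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
In case (1) we have $\gamma(L)=N$. In case (2) we have $\gamma(L)=h^0(kA)-h^0((k-1)A)$. This is the rank of the restriction map $H^0(X,kA)\to H^0(D,kA)$ for any $D\in|A|$. Choose a finite map $X\to\pp^n$ defined by sections of $A$, and let $D$ be the preimage of a hyperplane. Pulling back forms of degree $k$ on this hyperplane gives
$$\gamma(L)\geq\binom{n-1+k}{k}\geq\binom{n+1}{2}\geq2n-1.$$
In both cases Theorem \ref{main1} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We have $\mu_{\max}(\cT_X)=0$ by Theorem \ref{KE}. Since $K_X$ is trivial and $\Pic(X)$ is discrete, Hodge symmetry and Serre duality give
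$$h^0(\cT_X)=h^0(\Omega_X^{n-1})=h^{n-1}(\cO_X)=h^1(\cO_X)=0.$$
Now apply Theorem \ref{restriction0} with $e=n$, followed by semicontinuity and Lemma \ref{ks}.
\end{proof}

\subsection{Reconstruction from surface sections}

\begin{proof}[Proof of Theorem \ref{main3}]
Primes will denote the objects attached to $X'$. Let $Z$ be the reduced scheme of triples $(I,I',\varphi)$, where $I\in G_2$ and $I'\in G'_2$ define smooth surfaces, and $\varphi\colon Y_I\to Y'_{I'}$ is an isomorphism induced by a projective equivalence of their spans. It is of finite type.

By Lemma \ref{ks}, we have $H^0(\cT_X)=0$, so there are only finitely many projective equivalences $X\to X'$. The triples which they induce form a closed subset of $Z$. It is enough to show that this subset contains a general point of every irreducible component $Z_0\subset Z$ dominating $G_2$.

Let $(I,I',\varphi)$ be a general point of $Z_0$. Since $H^0(Y_I,\cT_X|_{Y_I})=0$, the embedding $\varphi^{-1}\colon Y'_{I'}\to X$ is an isolated point of $\Hom(Y'_{I'},X)$. Thus $Z_0\to G'_2$ is generically finite onto its image. As $\dim G_2=\dim G'_2$, both projections from $Z_0$ are dominant and generically \'etale. We obtain a ball $B\subset G_2$ around $I$ and a holomorphic map
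$$\Phi\colon q^{-1}(B)\to X',$$
which restricts, for each $J\in B$, to a projective equivalence of $Y_J$ onto a general surface section of $X'$. These surface sections fill an open subset of $G_2'$.

We claim that $d\Phi$ kills $\cT_{\cU_2/X}$. Fix $J\in B$ and $\lambda\in J^*$, and take a general $\ell\in V$. The surfaces defined by
$$J_t=\{s+t\lambda(s)\ell\mid s\in J\}$$
all contain the curve $C=Y_J\cap\{\ell=0\}$. The derivative at $t=0$ of the maps $\Phi(\,\cdot\,,J_t)\colon C\to X'$ is a section of $\cT_{X'}$ along a general curve section of $X'$. It is zero by Theorem \ref{main1} or Theorem \ref{main2}. Hence $d\Phi$ kills the vertical vector $\lambda\otimes\ell$ at $(x,J)$ for all $x\in C$. The pairs $(x,\ell)$ with $x\in Y_J$ and $\ell\in V_x$ form an irreducible variety, so by continuity the same holds for all such pairs. The claim follows from \eqref{vertical}.

By Lemma \ref{germ}, after shrinking $B$ we have $\Phi=f\circ p$ for a holomorphic map $f$ from a connected neighborhood of $Y=Y_I$ in $X$ to $X'$. The image of $f$ is Zariski dense. The line bundle $f^*L'\otimes L^{-1}$ is trivial on $Y$. A trivialization extends to every infinitesimal neighborhood of $Y$, because the obstructions lie in sums of the groups $H^1(Y,L^{-j})$ with $j\geq1$, which vanish by Kodaira's theorem on the surface $Y$. For $k\gg0$, Lemma \ref{koszul}(3) therefore gives a linear map
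$$g\colon V'\xrightarrow{\ f^*\ }H^0(Y(k),L)=V.$$

No nonzero element of $V'$ pulls back to zero under $f$, and $V'$ has finite dimension. Hence $g$ is injective for $k\gg0$, and so it is bijective. Choose finitely many homogeneous equations defining $X'$. Under $g$ they become sections of powers of $L$ which vanish on $Y(k)$. By Lemma \ref{koszul}(3) again, they vanish on $X$ once $k$ is large enough. The projective transformation defined by $g$ thus maps $X$ into $X'$, and onto $X'$ because the dimensions agree. By construction, it restricts to $\varphi$ on $Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $A$ be the ample generator of $\Pic(X)$. Since $\Pic(X)$ is discrete and torsion free, we have $H_1(X,\zz)=0$. By the Lefschetz theorem, every smooth surface section $Y$ has $H_1(Y,\zz)=0$, so $\Pic(Y)$ is torsion free. The canonical bundle $K_Y=(K_X+(n-2)L)|_Y$ is a positive multiple of $A|_Y$. It follows that an isomorphism between two smooth surface sections preserves $A$, and hence $L$. By Lemma \ref{koszul}(1), it is a projective equivalence.

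Theorem \ref{main3} with $X'=X$ now shows that the fiber of the moduli map through a general point of $G_2$ is its $\Aut(X)$-orbit. The group $\Aut(X)$ preserves $L$ and is finite. It acts faithfully on $G_2$, so a general orbit has $|\Aut(X)|$ elements.
\end{proof}

\end{document}
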